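\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}

\title[Lie homomorphisms and representations of unitary groups]{Lie homomorphisms of C$^*$-algebras and norm-continuous representations of unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22E66; 46L05; 47B49; Secondary 16R60; 17B65.}
\keywords{Lie homomorphisms; unitary groups; bounded representations; Schur--Weyl duality; commuting traces; elementary operators.}

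\begin{abstract}
Let $A$ be an arbitrary C$^*$-algebra, and let $\Phi:A\to B(H)$ be a bounded linear mapping preserving adjoints and commutators. We prove that, if $\Phi$ is irreducible, there exist a tracial functional $\tau$, a Hilbert space $K\supseteq H$, and mutually commuting $^*$-homomorphisms $\pi_1,\dots,\pi_n$ and $^*$-anti-homomorphisms $\rho_1,\dots,\rho_m$ from $A$ into $B(K)$, with $n+m\le\|\Phi\|$, such that
$$\Phi(a)=\tau(a)1+\Big(\sum_{i=1}^n\pi_i(a)-\sum_{j=1}^m\rho_j(a)\Big)\Big|_H\qquad(a\in A).$$
A general $\Phi$ is contained in a finite direct sum of mappings of this form with operator-valued $\tau$.

We also classify the irreducible norm-continuous unitary representations of the identity component of the unitary group of $A$. Products of characters and Schur--Weyl representations exhaust them if, and only if, $A$ is of type I.
\end{abstract}

\maketitle

\section{Introduction}

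In quantum mechanics, an observable of one particle determines an observable of a system of particles and antiparticles: one adds the contributions of the former and subtracts those of the latter. This assignment is not multiplicative, but it preserves adjoints and commutators, and therefore transports symmetries. It is natural to ask whether every bounded assignment with these two properties arises in this way. For the algebra of all operators on a Hilbert space, questions of this kind go back to I.E. Segal \cite{Se}. For general C$^*$-algebras they have been approached from two directions.

The first is the theory of Lie mappings. Beginning with C.R. Miers \cite{Mi}, Lie isomorphisms between many operator algebras have been shown to have the \emph{standard form}
\begin{equation}\label{eq:classical}
\Phi=\tau+\pi-\rho,
\end{equation}
where $\tau$ is centre-valued and vanishes on commutators, $\pi$ is a homomorphism, $\rho$ is an anti-homomorphism, and the last two have orthogonal ranges. M. Bre\v{s}ar \cite{Br} found a general method for such results. Since $\Phi(x^2)$ commutes with $\Phi(x)$, it defines a \emph{commuting trace} of a bilinear mapping, and commuting traces are quadratic polynomials with central coefficients (see \cite{AM,BCM,BM}). G.M. Escolano, A.M. Peralta and A.R. Villena \cite{EPV} extended the method to JBW$^*$-algebras, and more recent applications appear in \cite{BEPV,FR}. These results require $\Phi$ to be surjective, or at least to have a large range. Without such a hypothesis \eqref{eq:classical} fails, as $a\mapsto a\otimes1+1\otimes a$ shows.

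The second direction is representation theory. The mappings under consideration are the derivatives of the norm-continuous unitary representations of $U_0(A)$, the identity component of the unitary group of $A$, or of its universal cover. These representations are known for the compact operators \cite{Ki,Ol,Ne98}, for $B(\ell^2)$ when the representation space is separable \cite{Pi}, and for algebras of matrix-valued functions \cite{JN}. For an arbitrary C$^*$-algebra, D. Belti\c{t}\u{a} and K.-H. Neeb \cite{BN12} constructed irreducible \emph{Schur--Weyl representations} by decomposing tensor powers of an irreducible representation of $A$. They later described the representations of the unitary group that are assumed to have a bounded analytic extension to the unit ball \cite{BN15,BN16}. N.I. Nessonov \cite{Nes} studied tensor powers for II$_1$ factors. The problem left open by this programme, which is surveyed in \cite{Ne17}, is to determine \emph{all} norm-continuous unitary representations of $U_0(A)$, and in particular to decide whether tensor constructions and characters produce all of them. We know of no earlier answer for general C$^*$-algebras.

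The purpose of this paper is to solve this problem. In Theorem \ref{t:irreducible} we prove that every irreducible bounded Lie $^*$-homomorphism $\Phi:A\to B(H)$ can be written as
\begin{equation}\label{eq:main}
\Phi=\tau+(\pi_1+\dots+\pi_n-\rho_1-\dots-\rho_m)|_H,\qquad n+m\le\|\Phi\|.
\end{equation}
Here $\tau$ is a tracial functional, and the $\pi_i$ and $\rho_j$ are mutually commuting $^*$-homomorphisms and $^*$-anti-homomorphisms acting on a larger Hilbert space. Theorem \ref{t:general} removes irreducibility. Nothing is assumed about $A$ or about the range of $\Phi$, and the bound on $n+m$ is sharp. Theorems \ref{t:classification} and \ref{t:group} give a complete set of invariants for the irreducible representations. The Schur--Weyl construction accounts for all of them exactly when $A$ is of type I (Corollary \ref{c:typeI}).

The route we follow has some resemblance to that of \cite{EPV}. There, a partition of the unit into exchangeable projections yields elementary operators that isolate the coefficients of a standard form. The central coefficients become scalars in factor representations, and uniform estimates allow one to return to the whole algebra. The theorem of \cite{EPV} on associating traces cannot be applied here, because $\Phi(x^2)$ is no longer quadratic in $\Phi(x)$. While three or four projections are used there, we work with more than $4\|\Phi\|$ projections in $A^{**}$. The resulting elementary operators isolate $\tau$ together with $n+m$ further coefficients, each of which satisfies the quadratic identity of the classical theory (Section \ref{s:large}).

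We use two ideas from representation theory. A representation is determined by its highest vectors, a principle developed for Banach--Lie groups in \cite{Ne13}. Our choice of a weight with entries $0,\pm1$ is modelled on the Schur functor \cite{Gr}.

\subsection{Background}\label{ss:background}
Throughout, $A$ is a C$^*$-algebra, not necessarily unital, and $A^+$ is obtained by adjoining a new unit. A \emph{Lie representation} of $A$ on a Hilbert space $H$ is a bounded linear mapping $\Phi:A\to B(H)$ satisfying
$$\Phi(a^*)=\Phi(a)^*,\qquad \Phi([a,b])=[\Phi(a),\Phi(b)]\qquad(a,b\in A).$$
Subrepresentations, irreducibility and unitary equivalence have their usual meaning. We set
$$|\Phi|=\sup\{\max\spec\Phi(a): a=a^*,\ \|a\|\le1\}\le\|\Phi\|.$$
A \emph{tracial functional} is a Lie representation on $\C$, that is, a bounded hermitian functional vanishing on commutators. A \emph{tensor representation of type $(n,m)$} is a mapping
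$$\Psi=\pi_1+\dots+\pi_n-\rho_1-\dots-\rho_m,$$
where the $\pi_i$ are $^*$-homomorphisms, the $\rho_j$ are $^*$-anti-homomorphisms, and these $n+m$ mappings have mutually commuting ranges. It is a Lie representation with $|\Psi|\le n+m$.

We write $\Phi_1\boxtimes\Phi_2=\Phi_1\otimes1+1\otimes\Phi_2$. Suppose that $\Phi_1$ and $\Phi_2$ are supported on complementary direct summands of the algebra. Then $|\Phi_1\boxtimes\Phi_2|=|\Phi_1|+|\Phi_2|$, and $\Phi_1\boxtimes\Phi_2$ is irreducible when both factors are.

We shall use three standard facts.
\begin{enumerate}[(F1)]
\item A representation of a C$^*$-subalgebra is contained in the restriction of a representation of the whole algebra. The latter can be chosen irreducible if the former is \cite[2.10.2]{Di}.
\item A von Neumann algebra without finite type I summands is, for every $k$, of the form $M_k(N)$ with $N$ a von Neumann algebra \cite[Chapter 6]{KR}.
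\item If $\mathcal R$ is a factor and $x\in\mathcal R$, $y\in\mathcal R'$ are non-zero, then $xy\ne0$ \cite[Theorem 5.5.4]{KR}.
\end{enumerate}

\subsection{Passing to the bidual}\label{ss:bidual}
A Lie representation $\Phi$ of $A$ has a unique normal, that is, weak$^*$-continuous, linear extension $A^{**}\to B(H)$. We denote it by $\Phi$ as well. It preserves adjoints, and separate weak$^*$-continuity of the products shows that it preserves commutators. By weak$^*$-density, the extension has the same commutant and the same value of $|\Phi|$.

\subsection{Weights}\label{ss:weights}
Let $N$ be a unital C$^*$-algebra, and let $M=M_k(N)$ have matrix units $e_{ij}$. Let $\Phi$ be a Lie representation of $M$ for which $\Phi(1)$ is a scalar. Its restriction to $\mathfrak{su}(k)$ integrates to a unitary representation $R$ of $SU(k)$, and
\begin{equation}\label{eq:cov}
R(u)\Phi(x)R(u)^*=\Phi(uxu^*)\qquad(u\in SU(k),\ x\in M).
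\end{equation}
Hence $H$ is the orthogonal sum of the weight spaces
$$H_\lambda=\{\xi:\Phi(e_{ii})\xi=\lambda_i\xi\text{ for all }i\},\qquad\lambda\in\mathbb R^k.$$
We call $\lambda$ a \emph{weight} if $H_\lambda\neq0$. Write $\varepsilon_1,\dots,\varepsilon_k$ for the standard basis. The following properties hold.
\begin{enumerate}[(W1)]
\item Every weight satisfies $\lambda_i-\lambda_j\in\Z$ and $\|\lambda\|_1=\sum_i|\lambda_i|\le|\Phi|$.
\item The set of weights is invariant under permutations of the coordinates. If $\lambda$ is a weight and $\lambda_i>\lambda_j$, then $\lambda-\varepsilon_i+\varepsilon_j$ is a weight.
\item $\Phi(ae_{ij})H_\lambda\subseteq H_{\lambda+\varepsilon_i-\varepsilon_j}$ for all $a\in N$.
\end{enumerate}
The inequality in (W1) follows by evaluating $\Phi$ at $\sum_i\operatorname{sign}(\lambda_i)e_{ii}$, and (W3) follows from the commutation relations. The rest is the representation theory of $SU(k)$ \cite{GW}.

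In particular, there are only finitely many weights, so the projection onto a weight space is a polynomial in $\Phi(e_{11}),\dots,\Phi(e_{kk})$. Compressions to sums of weight spaces are thus elementary operators on the unital C$^*$-algebra generated by $\Phi(M)$. In this respect they resemble the operators $\mathcal E_i$ of \cite[\S2]{EPV}.

\section{Extremal subspaces}

Let $M$ be a unital C$^*$-algebra, and let $p,r,q$ be orthogonal projections with sum $1$. Put
$$\fl=pMp+rMr+qMq,\qquad \fn=pMr+pMq+rMq,$$
so that $M=\fn^*\oplus\fl\oplus\fn$ is a direct sum of Lie subalgebras. Given a Lie representation $\Phi$ of $M$, we call a closed subspace $F$ \emph{extremal} if $\Phi(\fl)F\subseteq F$ and $\Phi(\fn)F=0$. We denote by $[F]$ the closed invariant subspace generated by $F$.

The following version of the highest weight principle is included with its proof.

\begin{lemma}\label{l:extremal}
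Let $F$ and $F'$ be non-zero extremal subspaces for Lie representations $\Phi$ and $\Phi'$ of $M$.
\begin{enumerate}[\rm(i)]
\item Every isometry $V:F\to F'$ intertwining the actions of $\fl$ extends to an isometry $[F]\to[F']$ intertwining the actions of $M$.
\item $[F]$ is irreducible under $M$ if, and only if, $F$ is irreducible under $\fl$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the universal enveloping $^*$-algebra of the Lie algebra $M$. By the Poincar\'e--Birkhoff--Witt theorem, each $w\in\mathcal U$ is congruent modulo $\fn^*\mathcal U+\mathcal U\fn$ to an element $w_0$ of the enveloping algebra of $\fl$. Therefore
\begin{equation}\label{eq:PBW}
\langle\Phi(w)\xi,\eta\rangle=\langle\Phi(w_0)\xi,\eta\rangle\qquad(\xi,\eta\in F),
\end{equation}
and likewise for $\Phi'$. It follows that $\Phi(w)\xi\mapsto\Phi'(w)V\xi$ preserves inner products, which gives (i).

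By \eqref{eq:PBW}, orthogonal $\fl$-invariant subspaces of $F$ generate orthogonal subrepresentations. This proves one implication in (ii). For the other, observe that $[F]$ is the orthogonal sum of $F$ and the closed span of $\Phi(\fn^*)[F]$. Thus $F$ consists of all the vectors in $[F]$ annihilated by $\Phi(\fn)$. An operator on $[F]$ commuting with $\Phi(M)$ consequently preserves $F$. If $F$ is irreducible, this operator is a scalar on $F$, and hence on $[F]$.
\end{proof}

\section{Lie representations of large matrix algebras}\label{s:large}

In this section $N$ is a unital C$^*$-algebra, $M=M_k(N)$, and $\Phi$ is an irreducible Lie representation of $M$ on $H$ with
\begin{equation}\label{eq:large}
k\ge4|\Phi|+2.
\end{equation}
For disjoint sets $P,Q\subseteq\{1,\dots,k\}$ we write $p=\sum_{i\in P}e_{ii}$, $q=\sum_{j\in Q}e_{jj}$ and $r=1-p-q$.

We begin by isolating the central coefficient.

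\begin{proposition}\label{p:trace}
There exist a unique tracial functional $\tau$ on $M$ with $|\tau(1)|<k/2$, and unique integers $n,m\ge0$, such that $\Phi_0=\Phi-\tau$ has the following properties.
\begin{enumerate}[\rm(i)]
\item Every weight $\mu$ of $\Phi_0$ lies in $\Z^k$ and satisfies $\sum_i\mu_i=n-m$ and $\|\mu\|_1\le n+m$. Every vector with $n$ entries $1$, $m$ entries $-1$ and all other entries $0$ is a weight.
\item If $\|\mu\|_1=n+m$ and $\mu_i\ge0\ge\mu_j$, where $i=j$ is allowed, then $\Phi_0(ae_{ij})$ annihilates the weight space $H_\mu$ of $\Phi_0$ for every $a\in N$.
\end{enumerate}
Furthermore, $n+m\le|\Phi|$, and $\tau$ is normal if $\Phi$ is. If $|P|=n$ and $|Q|=m$, then
\begin{equation}\label{eq:F}
F=\{\xi\in H:\Phi_0(p)\xi=n\xi,\ \Phi_0(q)\xi=-m\xi\}
\end{equation}
is a non-zero extremal subspace, irreducible under $\fl$ and annihilated by $\Phi_0(rMr)$.
\end{proposition}

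\begin{proof}
Set $c=|\Phi|$. The proof is divided into four steps.\smallskip

\noindent(1) \emph{The weights.} By Schur's lemma, $\Phi(1)$ is a scalar. By (W3) and irreducibility, any two weights of $\Phi$ differ by an integer vector with sum zero. Together with (W1), this shows that all coordinates of all weights lie in a single coset $t+\Z$, where we take $|t|\le\frac12$. Then $k|t|\le c$, so $|t|<\frac12$.

A coordinate different from $t$ has modulus greater than $\frac12$. A weight $\lambda$ therefore has at most $2c\le k/2$ such coordinates, and the integer vector $\mu=\lambda-(t,\dots,t)$ satisfies
$$\|\mu\|_1\le\sum_{\lambda_i\ne t}(|\lambda_i|+|t|)\le\|\lambda\|_1\le c.$$
From now on we label the weight spaces by $\mu$.

Choose a label with the largest value $d$ of $\|\mu\|_1$. Let $n$ be the sum of its positive entries and $-m$ the sum of its negative entries, so that $n+m=d\le c$. Every label has sum $n-m$. Since $k>d$, the chosen label has a zero entry. If it also has an entry of modulus at least $2$, then (W2) allows us to move one unit from that entry to a zero entry without changing $\|\mu\|_1$. Repeating this and permuting the coordinates, we obtain all the labels listed in (i).

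If $\|\mu\|_1=d$, $i\ne j$ and $\mu_i\ge0\ge\mu_j$, then $\|\mu+\varepsilon_i-\varepsilon_j\|_1=d+2$. Hence (W3) gives
\begin{equation}\label{eq:off}
\Phi(ae_{ij})H_\mu=0\qquad(a\in N).
\end{equation}

\noindent(2) \emph{The functional $\tau$.} Fix $P,Q$ with $|P|=n$ and $|Q|=m$. Let $F$ be the sum of the spaces $H_\mu$ with $\sum_{i\in P}\mu_i=n$ and $\sum_{j\in Q}\mu_j=-m$. These labels have norm $d$, are non-negative on $P$, non-positive on $Q$, and vanish elsewhere. The space $F$ is non-zero by Step 1. It is $\fl$-invariant because it is a joint eigenspace of $\Phi(p)$ and $\Phi(q)$, and it is annihilated by $\Phi(\fn)$ by \eqref{eq:off}. Lemma \ref{l:extremal} shows that it is irreducible under $\fl$.

There are at least two indices outside $P\cup Q$. For distinct such indices $i,j$, both $\Phi(ae_{ij})$ and $\Phi(be_{ji})$ annihilate $F$. So does their commutator $\Phi(abe_{ii}-bae_{jj})$. Consequently,
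$$\varphi(a)=\Phi(ae_{ii})|_F\qquad(a\in N,\ i\notin P\cup Q)$$
does not depend on $i$, and $\varphi(ab)=\varphi(ba)$.

The operator $\varphi(a)$ commutes with each $\varphi(b)$, since the two can be computed with different indices. It also commutes with the actions of $pMp$ and $qMq$. It therefore commutes with the action of $\fl$, and is a scalar. Thus $\varphi$ is a tracial functional on $N$ with $\varphi(1)=t$, and
$$\tau\Big(\sum_{i,j}x_{ij}e_{ij}\Big)=\sum_i\varphi(x_{ii})$$
is a tracial functional on $M$ with $\tau(1)=kt$. It is normal if $\Phi$ is. The weights of $\Phi_0=\Phi-\tau$ are the labels $\mu$, the space $F$ is given by \eqref{eq:F}, and $\Phi_0(rMr)F=0$.\smallskip

\noindent(3) \emph{The case $i=j$ in {\rm(ii)}.} Suppose that $\|\mu\|_1=d$ and $\mu_i=0$. Some permutation carries the positive entries of $\mu$ into $P$, the negative entries into $Q$, and $i$ to an index outside $P\cup Q$. For a corresponding signed permutation matrix $u\in SU(k)$ we have $R(u)H_\mu\subseteq F$ and $u(ae_{ii})u^*\in rMr$. Identity \eqref{eq:cov} also holds for $\Phi_0$, and gives $\Phi_0(ae_{ii})H_\mu=0$. This completes (ii). Properties (i) and (ii) do not involve $P$ and $Q$, so the conclusions about \eqref{eq:F} hold for every choice of these sets.\smallskip

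\noindent(4) \emph{Uniqueness.} Suppose that $\tau,n,m$ are as in the statement. The number $\tau(e_{ii})=\tau(1)/k$ lies in $t+\Z$ and has modulus less than $\frac12$, so it equals $t$. This determines the weights of $\Phi_0$, and with them $n-m$ and $n+m$. By (ii), $\tau(ae_{ii})$ is the scalar by which $\Phi(ae_{ii})$ acts on $H_\mu$ whenever $\|\mu\|_1=n+m$ and $\mu_i=0$. These values determine the tracial functional $\tau$.
\end{proof}

We next isolate the other coefficients. Fix disjoint sets $I,J$ with $|I|=n$ and $|J|=m$. Let $E\ne0$ be the weight space of $\Phi_0$ for the weight $\nu=\sum_{i\in I}\varepsilon_i-\sum_{j\in J}\varepsilon_j$. Define mappings from $N$ into $B(E)$ by
$$\pi_i(a)=\Phi_0(ae_{ii})|_E\quad(i\in I),\qquad \rho_j(a)=-\Phi_0(ae_{jj})|_E\quad(j\in J).$$

\begin{lemma}\label{l:coefficients}
The $\pi_i$ are unital $^*$-homomorphisms and the $\rho_j$ are unital $^*$-anti-homomorphisms, with mutually commuting ranges. For $s\notin I\cup J$, $a\in N$ and $\xi\in E$,
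\begin{equation}\label{eq:move}
\Phi_0(ae_{si})\xi=\Phi_0(e_{si})\pi_i(a)\xi,\qquad
\Phi_0(ae_{js})\xi=\Phi_0(e_{js})\rho_j(a)\xi.
\end{equation}
\end{lemma}

\begin{proof}
These mappings are unital and preserve adjoints. They commute with each other because different diagonal corners of $M$ commute.

The vector $\Phi_0(be_{si})\xi$ has weight $\nu-\varepsilon_i+\varepsilon_s$, which has norm $n+m$ and vanishes at $i$. By Proposition \ref{p:trace}(ii), it is annihilated by $\Phi_0(ae_{ii})$. Since $[ae_{ii},be_{si}]=-bae_{si}$, we obtain
\begin{equation}\label{eq:pi}
\Phi_0(bae_{si})\xi=\Phi_0(be_{si})\pi_i(a)\xi.
\end{equation}
The same proposition shows that $\Phi_0(e_{is})$ and $\Phi_0(xe_{ss})$ annihilate $E$ for every $x\in N$. Hence $\Phi_0(e_{is})\Phi_0(xe_{si})|_E=\pi_i(x)$. Applying $\Phi_0(e_{is})$ to \eqref{eq:pi} gives $\pi_i(ba)=\pi_i(b)\pi_i(a)$.

Similarly, $\Phi_0(ae_{jj})$ annihilates $\Phi_0(be_{js})\xi$, and $[ae_{jj},be_{js}]=abe_{js}$. Therefore
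\begin{equation}\label{eq:rho}
\Phi_0(abe_{js})\xi=\Phi_0(be_{js})\rho_j(a)\xi.
\end{equation}
We have $\Phi_0(e_{sj})\Phi_0(xe_{js})|_E=\rho_j(x)$, so applying $\Phi_0(e_{sj})$ gives $\rho_j(ab)=\rho_j(b)\rho_j(a)$. Taking $b=1$ in \eqref{eq:pi} and \eqref{eq:rho} proves \eqref{eq:move}.
\end{proof}

We can now rebuild $\Phi$ from its coefficients.

\begin{theorem}\label{t:large}
The Lie representation $\Phi-\tau$ is equivalent to a subrepresentation of a tensor representation of $M$ of type $(n,m)$. The homomorphisms and anti-homomorphisms involved can be chosen unital, and normal if $\Phi$ is normal.
\end{theorem}

\begin{proof}
Since $k\ge2(n+m)$, we can choose $P,Q$ disjoint from each other and from $I\cup J$, with $|P|=n$ and $|Q|=m$. On
$$K=(\C^k)^{\otimes I}\otimes(\C^k)^{\otimes J}\otimes E$$
define
$$\widetilde\pi_i(ae_{st})=e_{st}^{(i)}\otimes\pi_i(a),\qquad \widetilde\rho_j(ae_{st})=e_{ts}^{(j)}\otimes\rho_j(a),$$
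where the superscript indicates the tensor factor on which the matrix acts. By Lemma \ref{l:coefficients}, $\Psi=\sum_i\widetilde\pi_i-\sum_j\widetilde\rho_j$ is a tensor representation of the required kind.

Let $F_K$ be the range of $\prod_i\widetilde\pi_i(p)\prod_j\widetilde\rho_j(q)$. It is spanned by the vectors
$$\zeta=\bigotimes_{i\in I}\varepsilon_{s_i}\otimes\bigotimes_{j\in J}\varepsilon_{t_j}\otimes\xi\qquad(s_i\in P,\ t_j\in Q,\ \xi\in E).$$
Every $x\in\fn+rMr$ satisfies $xp=0=qx$, so that $\Psi(x)F_K=0$. Thus $F_K$ is extremal.

The elements $ae_{si}$ with $s\in P$, $i\in I$, and $be_{jt}$ with $j\in J$, $t\in Q$, all commute, since the product of any two of them is zero. The formula
$$W\zeta=\prod_{i\in I}\Phi_0(e_{s_ii})\prod_{j\in J}\Phi_0(e_{jt_j})\,\xi$$
defines a bounded operator $W:F_K\to H$. By (W3), its range lies in the space $F$ of \eqref{eq:F}. We claim that $W$ intertwines the actions of $\fl$, and we distinguish three cases.
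\begin{enumerate}[(1)]
\item Let $x=ae_{s's}$ with $s,s'\in P$. Then $\Phi_0(x)\xi=0$ by Proposition \ref{p:trace}(ii), while $[x,e_{s_ii}]=\delta_{s,s_i}ae_{s'i}$ and $[x,e_{jt_j}]=0$. Thus $\Phi_0(x)W\zeta$ is a sum over those $i$ with $s_i=s$, in which the $i$th factor of $W\zeta$ is replaced by $\Phi_0(ae_{s'i})$. Move this factor next to $\xi$ and apply \eqref{eq:move}. The result is $W\sum_i\widetilde\pi_i(x)\zeta=W\Psi(x)\zeta$.
\item Let $x=ae_{tt'}$ with $t,t'\in Q$. Now $\Phi_0(x)\xi=0$, $[x,e_{s_ii}]=0$ and $[x,e_{jt_j}]=-\delta_{t,t_j}ae_{jt'}$. The second identity in \eqref{eq:move} gives $\Phi_0(x)W\zeta=-W\sum_j\widetilde\rho_j(x)\zeta=W\Psi(x)\zeta$.
\item If $x\in rMr$, it annihilates both $F$ and $F_K$.
\end{enumerate}

The operator $W$ is not zero. Indeed, if $\eta\in H_\mu$ and $\mu_v-\mu_u=1$, then
$$\|\Phi_0(e_{uv})\eta\|^2=\|\Phi_0(e_{vu})\eta\|^2+\|\eta\|^2\ge\|\eta\|^2.$$
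When the $s_i$ are distinct and the $t_j$ are distinct, this inequality applies successively to each factor of $W\zeta$.

As $\fl$ is self-adjoint, $W^*:F\to F_K$ is also an intertwiner. Irreducibility of $F$ shows that $WW^*$ is a positive scalar on $F$, so a multiple of $W^*$ is an isometry. By Lemma \ref{l:extremal}, it extends to an isometric intertwiner from $[F]=H$ into $K$.
\end{proof}

\section{Lie representations of finite type I summands}

The previous section does not cover summands of small matrix size. We show that an irreducible Lie representation involves only finitely many of them, apart from a tracial functional. A similar finiteness phenomenon for function algebras appears in \cite{JN}.

For a von Neumann algebra $M$, let $z$ be the central projection such that $(1-z)M$ is the finite type I part of $M$.

\begin{proposition}\label{p:split}
Let $\Phi$ be an irreducible normal Lie representation of $M$. Then
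$$\Phi\cong\tau_0+\Phi_1\boxtimes\dots\boxtimes\Phi_l\boxtimes\Phi',$$
where $\Phi_1,\dots,\Phi_l$ are finite-dimensional irreducible Lie representations of distinct central summands $M_j\cong M_{k_j}(\C)$, $\Phi'$ is an irreducible normal Lie representation of $zM$, and $\tau_0$ is a normal tracial functional supported on the remaining summand.
\end{proposition}

\begin{proof}
For every central projection $w$, the algebra $\Phi(wM)''$ is a factor, because its centre commutes with all of $\Phi(M)$. By normality, there is a largest central projection $w_0$ with $\Phi(w_0M)\subseteq\C1$.

Let $w\le1-w_0$ be a non-zero central projection. Then the factor $\Phi(wM)''$ is not commutative, so $\Phi([e,x])\ne0$ for some projection $e\le w$ and some $x\in wM$. For $y=ex(1-e)$ or $y=(1-e)xe$ we then have $\Phi(y)\ne0$ and $[\Phi(e),\Phi(y)]=\pm\Phi(y)$. The norm of the commutator with a self-adjoint operator is at most the diameter of its spectrum. Hence $\spec\Phi(e)$ has diameter at least $1$.

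Suppose that $w_1,\dots,w_s\le1-w_0$ are non-zero orthogonal central projections, and choose such a projection $e_j\le w_j$ for each $j$. By (F3), a product of non-zero spectral projections of $\Phi(e_1),\dots,\Phi(e_s)$, one for each operator, is non-zero. The spectrum of $\Phi(e_1+\dots+e_s)$ therefore has diameter at least $s$, and so $s\le2|\Phi|$.

It follows that $(1-w_0)M$ is a finite direct sum of factors. Those lying under $1-z$ are matrix algebras $M_1,\dots,M_l$. By \S\ref{ss:weights} and the Peter--Weyl theorem, the factor representation $\Phi|_{M_j}$ is a multiple of a finite-dimensional irreducible one. The commuting finite-dimensional factors $\Phi(M_j)''$ give a decomposition $H=H_1\otimes\dots\otimes H_l\otimes H'$. The summand $zM$ acts irreducibly on $H'$, and $w_0(1-z)M$ acts by scalars.
\end{proof}

For a partition $\lambda$, let $\mathbb S_\lambda$ denote the corresponding Schur functor.

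\begin{lemma}\label{l:matrix}
Let $\Phi$ be an irreducible Lie representation of $M_k(\C)$.
\begin{enumerate}[\rm(i)]
\item For some $t\in\mathbb R$, the mapping $\Phi-t\operatorname{Tr}$ is contained in a tensor representation of type $(n,m)$ with $n+m\le|\Phi|$.
\item There are a unique $s\in\mathbb R$ and a unique partition $\lambda$ with fewer than $k$ rows such that $\Phi-s\operatorname{Tr}$ is equivalent to the natural representation on $\mathbb S_\lambda(\C^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (ii) is the theorem of the highest weight \cite{GW}. For (i), let $\omega$ be the highest weight of $\Phi$, and let $t$ be a median entry of $\omega$. Then $\mu=\omega-(t,\dots,t)$ is a dominant integer vector with $\|\mu\|_1\le\|\omega\|_1\le|\Phi|$. Let $n$ be the sum of its positive entries and $-m$ the sum of its negative entries. The representation with highest weight $\mu$ occurs in $(\C^k)^{\otimes n}\otimes(\overline{\C^k})^{\otimes m}$.
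\end{proof}

\section{Conclusions on Lie representations of general C$^*$-algebras}

\begin{theorem}\label{t:irreducible}
Let $\Phi$ be an irreducible Lie representation of a C$^*$-algebra $A$. Then there is a tracial functional $\tau$ on $A$, with $\|\tau\|\le2|\Phi|$, such that $\Phi-\tau$ is contained in a tensor representation of type $(n,m)$ with $n+m\le|\Phi|$.
\end{theorem}

\begin{proof}
Extend $\Phi$ to $M=A^{**}$ and decompose it by Proposition \ref{p:split}. By \S\ref{ss:background},
$$|\Phi_1|+\dots+|\Phi_l|+|\Phi'|\le|\Phi|.$$
Apply Lemma \ref{l:matrix}(i) to each $\Phi_j$. If $z\ne0$, use (F2) to write $zM=M_k(N)$ with $k\ge4|\Phi'|+2$, and apply Theorem \ref{t:large} to $\Phi'$. The $\boxtimes$-product of tensor representations is a tensor representation, and the types add. Restricting to $A$, we obtain $\tau$, $n$ and $m$. Finally, $\|\tau\|\le|\Phi|+|\Phi-\tau|\le|\Phi|+n+m\le2|\Phi|$.
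\end{proof}

Both estimates depend only on $|\Phi|$. This uniformity allows us to combine the irreducible cases.

\begin{theorem}\label{t:general}
Every Lie representation $\Phi$ of a C$^*$-algebra $A$ is contained in a finite direct sum
$$\bigoplus_{n+m\le|\Phi|}(\tau_{n,m}+\Psi_{n,m}).$$
Here $\Psi_{n,m}$ is a tensor representation of type $(n,m)$. The mapping $\tau_{n,m}$ is a Lie representation with commutative range, which commutes with all the homomorphisms and anti-homomorphisms in $\Psi_{n,m}$. If $A$ has no non-zero tracial functionals, every $\tau_{n,m}$ can be taken to be zero.
\end{theorem}

\begin{proof}
Let $X$ be the weak$^*$-compact set of tracial functionals of norm at most $2|\Phi|$, and let $\widehat a\in C(X)$ be evaluation at $a\in A$. Let $\mathcal T^+_{n,m}$ be the maximal tensor product of $n$ copies of $A^+$ and $m$ copies of $(A^+)^{op}$. Put
\begin{equation}\label{eq:Delta}
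\Delta_{n,m}(a)=\sum_{i=1}^na^{(i)}-\sum_{j=n+1}^{n+m}a^{(j)}\in\mathcal T^+_{n,m}.
\end{equation}
Consider
$$\mathcal D=\bigoplus_{n+m\le|\Phi|}C(X)\otimes\mathcal T^+_{n,m},\qquad
\Delta(a)=\big(\widehat a\otimes1+1\otimes\Delta_{n,m}(a)\big)_{n,m}.$$

Let $\mathcal C$ be the unital C$^*$-algebra generated by $\Phi(A)$. For each irreducible representation $\omega$ of $\mathcal C$, the Lie representation $\omega\Phi$ is irreducible and $|\omega\Phi|\le|\Phi|$. By Theorem \ref{t:irreducible}, it is contained in $\kappa\Delta$ for some unital representation $\kappa$ of $\mathcal D$. Taking the supremum over $\omega$, we get
$$\|g(\Phi(a_1),\dots,\Phi(a_s))\|\le\|g(\Delta(a_1),\dots,\Delta(a_s))\|$$
for every non-commutative polynomial $g$ and all $a_1,\dots,a_s\in A$. Hence $\Delta(a)\mapsto\Phi(a)$ extends to a unital representation of $C^*(1,\Delta(A))$. By (F1), this is contained in the restriction of a representation of $\mathcal D$, whose components provide the mappings in the statement. For the last assertion, note that $X=\{0\}$ in that case.
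\end{proof}

\begin{remark}
Formula \eqref{eq:main} describes the commuting traces $x\mapsto\Phi(x^s)$ of all degrees. Indeed, for $\Phi_0=\Phi-\tau$ and small $t$,
$$\exp\sum_{s\ge1}\frac{t^s}{s}\Phi_0(x^s)=\prod_j(1-t\rho_j(x))\prod_i(1-t\pi_i(x))^{-1}\Big|_H.$$
For $n+m=1$ this gives the classical quadratic identity $\Phi_0(x^2)=\pm\Phi_0(x)^2$. In particular, an irreducible $\Phi$ with $\|\Phi\|<2$ has the standard form \eqref{eq:classical}.
\end{remark}

\begin{remark}
We discuss the optimality of Theorem \ref{t:irreducible}. If $A$ has no non-zero tracial functionals, then \eqref{eq:main} forces $|\Phi|\le n+m$, so the bound cannot be improved. The functional $\tau$ cannot be omitted, because tensor representations send projections to operators with integer spectrum. Finally, the larger Hilbert space is needed. The adjoint representation of $M_k(\C)$, $k\ge2$, on the traceless matrices is irreducible of dimension $k^2-1$. On the other hand, a non-zero irreducible tensor representation of $M_k(\C)$ has dimension divisible by $k$.
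\end{remark}

\section{Classification of irreducible Lie representations}

We now make the parameters unique. Let $M=A^{**}$, and let $z$ be as before. Let $\mathcal T_{n,m}$ be the maximal tensor product of $n$ copies of $A$ and $m$ copies of $A^{op}$. Let $\mathcal S_{n,m}$ be its fixed-point algebra under the permutations in $S_n\times S_m$, with $\mathcal S_{0,0}=\C$. By polarization, $\mathcal S_{n,m}$ is the closed span of the tensors $a^{\otimes n}\otimes b^{\otimes m}$.

We write $S(M)$ for the span of the tensors $x^{\otimes n}\otimes y^{\otimes m}$, with $x,y\in M$, in the corresponding algebraic tensor product of copies of $M$ and $M^{op}$. It contains the elements $\Delta_{n,m}(x)$ defined as in \eqref{eq:Delta}.

Let $\kappa$ be an irreducible representation of $\mathcal S_{n,m}$ on $L$. By (F1), $L$ lies in a space on which $\mathcal T_{n,m}$ acts non-degenerately. This action is given by commuting homomorphisms and anti-homomorphisms of $A$, which we extend normally to $M$. By the Kaplansky density theorem, each $x^{\otimes n}\otimes y^{\otimes m}$ acts as a strong limit of elements of $\mathcal S_{n,m}$. Thus $\kappa$ extends canonically to an irreducible representation of $S(M)$ on $L$, and
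$$\Phi_\kappa=\kappa\circ\Delta_{n,m}$$
is a normal Lie representation contained in a tensor representation of type $(n,m)$.

The central projection $z^{\otimes n}\otimes z^{\otimes m}$ acts on $L$ as $0$ or $1$. In the second case we call $\kappa$ \emph{admissible}, and then $\Phi_\kappa$ is supported on $zM$. If $A$ has no finite-dimensional irreducible representations, then $z=1$ and every $\kappa$ is admissible.

Suppose that $zM=M_k(N)$, $|P|=n$ and $|Q|=m$, with $p,q$ as in Section \ref{s:large} and $r=z-p-q$. Put $f=p^{\otimes n}\otimes q^{\otimes m}$. In a tensor representation of type $(n,m)$, the range of $f$ is the joint eigenspace on which $p$ acts as $n$ and $q$ as $-m$. It is annihilated by $\fn+rMr$. Moreover,
\begin{equation}\label{eq:corner}
fS(M)f\text{ is generated by $f$ and the elements }\Delta_{n,m}(x)f\quad(x\in\fl).
\end{equation}
Indeed, $fS(M)f$ is the tensor product of the algebras of symmetric tensors over $pMp$ and $(qMq)^{op}$. Each of these is spanned by the sums $\sum x_1^{(i_1)}\cdots x_s^{(i_s)}$ over distinct positions. Such a sum differs from $\prod_u\sum_ix_u^{(i)}$ by shorter sums of the same kind, and \eqref{eq:corner} follows by induction on $s$.

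\begin{lemma}\label{l:top}
If $\kappa$ is admissible, then $\Phi_\kappa$ has exactly one irreducible subrepresentation $\Phi_\kappa^\circ$ with $|\Phi_\kappa^\circ|=n+m$. Whenever $zM=M_k(N)$ with $k\ge4(n+m)+2$, its space is $[fL]$.
\end{lemma}

\begin{proof}
The case $n=m=0$ is trivial, so assume $n+m>0$ and fix such a $k$. The finite-dimensional algebra $S(M_k(\C))$ acts unitally on $L$. By Schur--Weyl duality, its irreducible modules are the spaces $\mathbb S_\lambda(\C^k)\otimes\mathbb S_\mu(\overline{\C^k})$, where $\lambda$ and $\mu$ are partitions of $n$ and $m$. The projection $f$ maps such a module onto $\mathbb S_\lambda(\C^P)\otimes\mathbb S_\mu(\overline{\C^Q})\ne0$. Hence $fL\ne0$.

The space $fL$ is extremal. It is irreducible under $fS(M)f$, and hence under $\fl$ by \eqref{eq:corner}. By Lemma \ref{l:extremal}, $[fL]$ is irreducible. Since $\Phi_\kappa(p-q)=n+m$ on $fL$, this subrepresentation has the required value of $|\cdot|$.

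Let $\Phi$ be any irreducible subrepresentation of $\Phi_\kappa$ with $|\Phi|=n+m$. Let $\tau',n',m'$ and $F$ be given by Proposition \ref{p:trace}, and let $e\in N$ be a projection. For each of the $k-n'-m'$ indices $i$ outside the two sets defining $F$, the operator $\Phi(ee_{ii})$ acts on $F$ as the scalar $\tau'(ee_{11})$. This scalar is an integer, since $\Phi_\kappa(ee_{ii})$ has integer spectrum. Summing over these indices gives
$$(k-n'-m')\,|\tau'(ee_{11})|\le n+m<k-n'-m'.$$
Thus $\tau'(ee_{11})=0$ for every projection $e$, and so $\tau'=0$.

Theorem \ref{t:large} now gives $n+m=|\Phi|\le n'+m'\le|\Phi|$. Also $n'-m'=n-m$, the value of $\Phi(z)$. Hence $(n',m')=(n,m)$. Choosing the same sets $P,Q$, we find that $0\ne F\subseteq fL$. The space of $\Phi$ is therefore $[fL]$.
\end{proof}

For a finite-dimensional irreducible representation $\sigma$ of $A$ on $H_\sigma$, we write $\mathbb S_\lambda(\sigma)$ for the natural Lie representation of $A$ on $\mathbb S_\lambda(H_\sigma)$.

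\begin{theorem}\label{t:classification}
Up to unitary equivalence, the irreducible Lie representations of a C$^*$-algebra $A$ are exactly the mappings
\begin{equation}\label{eq:list}
\tau+\Big(\mathop{\boxtimes}_{\sigma}\mathbb S_{\lambda_\sigma}(\sigma)\Big)\boxtimes\Phi_\kappa^\circ,
\end{equation}
where
\begin{enumerate}[\rm(a)]
\item $\tau$ is a tracial functional on $A$;
\item $\sigma$ runs over the classes of finite-dimensional irreducible representations of $A$, and $\lambda_\sigma$ is a partition with fewer than $\dim H_\sigma$ rows, empty for all but finitely many $\sigma$;
\item $\kappa$ is an admissible irreducible representation of $\mathcal S_{n,m}$ for some $n,m\ge0$.
\end{enumerate}
The representation determines $\tau$, the family $(\lambda_\sigma)$, the pair $(n,m)$ and the equivalence class of $\kappa$.
\end{theorem}

\begin{proof}
The factors in \eqref{eq:list} are irreducible, and their normal extensions are supported on orthogonal central summands of $M$. Hence \eqref{eq:list} is irreducible.\smallskip

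\noindent(1) \emph{Existence.} By Proposition \ref{p:split} and Lemma \ref{l:matrix}(ii), it suffices to treat an irreducible normal Lie representation $\Phi$ of $zM\ne0$. Write $zM=M_k(N)$ with $k\ge4|\Phi|+2$. Theorem \ref{t:large} places $\Phi-\tau$ inside a normal unital tensor representation of type $(n,m)$ on a space $K$. The space $F$ of \eqref{eq:F} then lies in $fK$. By \eqref{eq:corner}, it is invariant and irreducible under $fS(M)f$.

Let $L$ be the closed span of $S(M)F$, so that $fL=F$. If $L'\subseteq L$ is closed and $S(M)$-invariant, then $fL'$ is either $F$ or $0$. In the first case $L'=L$. In the second, $L'$ is orthogonal to $F$, hence to $L$, and is zero. So $L$ is irreducible under $S(M)$. By the Kaplansky density theorem, it is also irreducible under $\mathcal S_{n,m}$. The resulting representation $\kappa$ is admissible, and Lemma \ref{l:top} identifies $\Phi-\tau$, which acts on $[F]$, with $\Phi_\kappa^\circ$.\smallskip

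\noindent(2) \emph{Uniqueness.} The restriction of \eqref{eq:list} to the traceless matrices in the summand $B(H_\sigma)$ of $M$ determines $\lambda_\sigma$. Its restriction to $zM$ is a multiple of $\Phi=\tau|_{zM}+\Phi_\kappa^\circ$, which is therefore determined too. If $z=0$, then $n=m=0$, so suppose that $z\ne0$.

Given two sets of parameters for $\Phi$, choose one $k$ so large that \eqref{eq:large} holds, and that $k>2\|\tau\|$ and $k\ge4(n+m)+2$ for both sets. We check that $\Phi_\kappa^\circ$ has properties (i) and (ii) of Proposition \ref{p:trace}. In a unital tensor representation of type $(n,m)$, each homomorphism contributes one vector $\varepsilon_i$ to a weight, and each anti-homomorphism contributes one vector $-\varepsilon_j$. So the weights are integer vectors with sum $n-m$ and norm at most $n+m$. The norm equals $n+m$ precisely when no cancellation occurs, and this gives (ii). That norm is attained on $fL$, so (W2) completes (i).

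The uniqueness in Proposition \ref{p:trace} now determines $\tau|_{zM}$, $n$ and $m$. Formula \eqref{eq:F} determines $fL$ as an $\fl$-module, and hence as an $fS(M)f$-module by \eqref{eq:corner}. Since $fL$ is cyclic in $L$ and
$$\langle\kappa(s)\xi,\eta\rangle=\langle\kappa(fsf)\xi,\eta\rangle\qquad(s\in S(M),\ \xi,\eta\in fL),$$
the class of $\kappa$ is determined. With the other parameters fixed, $\tau(a)$ is recovered for each $a=a^*$ from the maximum of the spectrum of \eqref{eq:list} at $a$.
\end{proof}

\section{Applications to representations of unitary groups}

Let $U_0(A)$ be the Banach--Lie group generated in $A^+$ by the elements $e^{ia}$ with $a=a^*\in A$. For unital $A$ it is the identity component of the unitary group. Every norm-continuous unitary representation $R$ of $U_0(A)$ has a derivative. This is the Lie representation $\Phi$ satisfying $R(e^{ia})=e^{i\Phi(a)}$, and the two have the same intertwiners.

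A tensor representation is the derivative of
\begin{equation}\label{eq:grouptensor}
u\mapsto\pi_1(u)\cdots\pi_n(u)\,\rho_1(u^*)\cdots\rho_m(u^*),
\end{equation}
where all mappings are extended unitally to $A^+$. Its subrepresentations are therefore derivatives as well. We denote by $R_\kappa^\circ$ the representation with derivative $\Phi_\kappa^\circ$, and keep the notation $\mathbb S_\lambda(\sigma)$ at the level of groups.

\begin{theorem}\label{t:group}
Let $A$ be a C$^*$-algebra. Up to unitary equivalence, the irreducible norm-continuous unitary representations of $U_0(A)$ are exactly
$$\chi\otimes\bigotimes_\sigma\mathbb S_{\lambda_\sigma}(\sigma)\otimes R_\kappa^\circ,$$
where $\chi$ is a continuous character of $U_0(A)$, and $(\lambda_\sigma)$ and $\kappa$ are as in Theorem \ref{t:classification}. All these parameters are unique. In particular, each such representation is a character times a subrepresentation of some \eqref{eq:grouptensor}.
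\end{theorem}

\begin{proof}
Write the derivative of an irreducible $R$ in the form \eqref{eq:list}, and put $R_0=\bigotimes_\sigma\mathbb S_{\lambda_\sigma}(\sigma)\otimes R_\kappa^\circ$. Then $R(e^{ia})=e^{i\tau(a)}R_0(e^{ia})$ for all $a=a^*$. Thus $R(u)=\chi(u)R_0(u)$ for every $u\in U_0(A)$, with $\chi(u)$ a scalar, and $\chi$ is a continuous character. The other assertions follow from Theorem \ref{t:classification}, since the derivative of a continuous character is a tracial functional that determines it.
\end{proof}

We next compare this list with the construction of \cite{BN12}. Let $\sigma$ be an irreducible representation of $A$. Under the unitary group of $H_\sigma$, the space $H_\sigma^{\otimes n}\otimes\overline{H_\sigma}^{\otimes m}$ is a finite direct sum of irreducible subspaces \cite{Ki,BN12}. The representations of $U_0(A)$ on these subspaces are the \emph{Schur--Weyl representations} attached to $\sigma$.

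By a \emph{Schur--Weyl product} we mean the tensor product of a continuous character and finitely many such representations, attached to pairwise inequivalent $\sigma$. It is irreducible by \S\S\ref{ss:background}--\ref{ss:bidual}, because the algebras $B(H_\sigma)$ are distinct central summands of $A^{**}$.

\begin{corollary}\label{c:typeI}
Every irreducible norm-continuous unitary representation of $U_0(A)$ is a Schur--Weyl product if, and only if, $A$ is of type I.
\end{corollary}

\begin{proof}
Suppose that $A$ is of type I. By Theorem \ref{t:group}, after removing a character we may assume that the derivative of the given representation is contained in a tensor representation. It then defines an irreducible representation of $C^*(1,\Delta_{n,m}(A))$. By (F1), this is contained in an irreducible representation of $\mathcal T^+_{n,m}$. Since $A^+$ is of type I, the latter is a tensor product of irreducible representations of the factors. Grouping equivalent ones, and discarding those that vanish on $A$, we obtain a space of the form
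$$\bigotimes_\sigma H_\sigma^{\otimes n_\sigma}\otimes\overline{H_\sigma}^{\otimes m_\sigma}.$$
This is a finite direct sum of Schur--Weyl products, and the given representation is equivalent to one of them.

Suppose now that $A$ is not of type I. Then $A^{**}$ has a central summand $\mathcal R$ that is a factor not of type I. Let $\mathcal R$ act on both sides of its standard Hilbert space $L^2(\mathcal R)$, and consider the tensor representation $\Phi(x)\xi=x\xi-\xi x$. Choose non-zero orthogonal projections $p,q\in\mathcal R$. The space $F=pL^2(\mathcal R)q$ is extremal, and it is non-zero by (F3).

The left and right actions of $\mathcal R$ together generate $B(L^2(\mathcal R))$. Hence the left action of $p\mathcal Rp$ and the right action of $q\mathcal Rq$ generate $B(F)$. By Lemma \ref{l:extremal}, $[F]$ is an irreducible representation of $U_0(A)$. The normal extension of its derivative is not scalar-valued on $\mathcal R$, since $p\mathcal Rp$ acts faithfully on $F$. That of a Schur--Weyl product is scalar-valued on $\mathcal R$, so $[F]$ is not of this kind.
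\end{proof}

We finish with a consequence for abstract homomorphisms. Let $A$ be unital and without tracial states, and suppose that it contains a full element whose square is zero. Cuntz algebras and $B(\ell^2)$ are examples. A. Chand and L. Robert proved that every group homomorphism from $U_0(A)$ into a separable topological group with a basis of conjugation-invariant identity neighbourhoods is norm-continuous \cite[Theorem B and \S6]{CR}.

\begin{corollary}
Let $A$ be as above, and let $B\subseteq B(H)$ be a separable C$^*$-algebra containing the identity operator. Then every group homomorphism from $U_0(A)$ into the unitary group of $B$ is contained, as a representation on $H$, in a finite direct sum of representations of the form \eqref{eq:grouptensor}.
\end{corollary}

\begin{proof}
The norm metric on the unitary group of $B$ is separable and bi-invariant, so the homomorphism is norm-continuous. The algebra $A$ has no non-zero tracial functionals, because the positive and negative parts of such a functional are again tracial. Theorem \ref{t:general} applied to the derivative gives the conclusion.
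\end{proof}

\end{document}
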